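\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof.}\ }{\hfill$\Diamond$\par\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{On the full subgraph problem of Erd\H{o}s, {\L}uczak and Spencer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $m$-vertex subgraph of a graph of density $p$ is full if its minimum degree is at least $p(m-1)$. We prove that, for fixed $0<p<1$, the largest full subgraph guaranteed in an $n$-vertex graph has order $n^{2/3+o(1)}$ if and only if $p=1-1/s$ for an integer $s$. For $K_{r+1}$-free graphs and for $r$-colourable graphs with $p<1-1/r$, we show that the exponent is $2/3$ at these densities and $4/5$ at all others. This answers a question of Falgas-Ravry, Markstr\"om and Verstra\"ete up to logarithmic factors.
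\end{abstract}

\section{Introduction}

Tur\'an's theorem tells us how large a clique must appear in a graph of edge density $p$. For fixed $p<1$ the answer is bounded, and it changes at the values $1-1/s$, $s=2,3,\dots$, which we call the \emph{Tur\'an densities}.

Much larger subgraphs appear if we ask only that their minimum degree should match the density of the host graph. Fix $0<p<1$ and call a set $X$ of vertices \emph{full} if each of its vertices has at least $p(|X|-1)$ neighbours in $X$. Let $f(n,p)$ be the largest $m$ such that every $n$-vertex graph with at least $p\binom n2$ edges has a full set of at least $m$ vertices. We write $f_\G(n,p)$ when the graph is restricted to a class $\G$. (Deleting edges creates no full sets, so `at least $p\binom n2$' may be read as `exactly $p\binom n2$' whenever this is an integer.)

Erd\H{o}s, {\L}uczak and Spencer~\cite{ELS} introduced this problem and proved that $\sqrt{2n}-2\le f(n,\frac12)=O(n^{2/3}\ln^{1/3}n)$. Falgas-Ravry, Markstr\"om and Verstra\"ete~\cite{FMV} showed for every fixed $p$ and large $n$ that
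\begin{equation}\label{eq:FMV}
f(n,p)=\Omega(n^{2/3}),
\end{equation}
and noted that this is tight up to a logarithmic factor at each Tur\'an density. They posed the problem of finding the order of $f(n,p)$ for each fixed $p$, and they asked the same for graphs with a forbidden clique and for graphs of bounded chromatic number. To our knowledge the exponent in~\eqref{eq:FMV} has not been improved for any fixed $p$. We determine exactly when it is correct.

\begin{theorem}\label{thm:main}
Let $0<p<1$ be fixed. Then $f(n,p)=n^{2/3+o(1)}$ if and only if $p$ is a Tur\'an density. For every other $p$ we have $f(n,p)\ge n^{8/11-o(1)}$, and if $p<\frac12$, then $f(n,p)\ge n^{3/4}/\ln n$ for large $n$.
\end{theorem}

For the two restricted classes we find the exponent at every density below the extremal one.

\begin{theorem}\label{thm:classes}
Fix $r\ge2$ and $0<p<1-1/r$. Let $\G$ be either the class of $K_{r+1}$-free graphs or the class of $r$-colourable graphs. If $p$ is a Tur\'an density, then
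\[
\Omega(n^{2/3})\le f_\G(n,p)\le O(n^{2/3}\ln^{1/3}n).
\]
Otherwise, for large $n$,
\[
n^{4/5}/\ln n\le f_\G(n,p)\le O(n^{4/5}\ln^{1/5}n).
\]
\end{theorem}

In particular, $f(n,p)\le n^{4/5+o(1)}$ for every fixed $p$. Without a restriction on the graph, this bound is not always tight.

\begin{theorem}\label{thm:unitary}
For each fixed integer $s\ge3$ we have $f(n,1/s)=O(n^{7/9})$.
\end{theorem}

We do not determine the exponent of $f(n,p)$ itself away from the Tur\'an densities, so that part of the problem in~\cite{FMV} remains open.

The main step, in Section~\ref{sec:reduction}, shows that a graph with no large full set contains a subgraph of very small positive discrepancy. In Section~\ref{sec:spectral} semidefinite duality turns this into an eigenvalue bound, which then restricts the density. The upper bounds are constructed in Section~\ref{sec:upper}, and Section~\ref{sec:proofs} puts the pieces together.

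\section{A reduction via positive discrepancy}\label{sec:reduction}

For disjoint vertex sets $X$ and $Y$, put
\[
D(X):=e(X)-p\binom{|X|}2,\qquad D(X,Y):=e(X,Y)-p|X||Y|,
\]
where $e(X)$ counts the edges inside $X$ and $e(X,Y)$ those between $X$ and $Y$. As observed in~\cite{FMV}, a set that maximises $D$ is full. Hence, if no full set has more than $k$ vertices, then $D(X)\le k^2/2$ for all $X$. We gain a further factor of order $(k/n)^2$ by passing to a subgraph.

\begin{theorem}\label{thm:reduction}
Let $G$ be an $n$-vertex graph with at least $p\binom n2$ edges, and let $2\le k\le n/2$ be an integer such that no full set of $G$ has more than $k$ vertices. Then there is a set $U$ of $k$ vertices with
\[
D(U)\ge-\frac{8k^4}{n^2}\qquad\text{and}\qquad D(X)\le\frac{2^{13}k^4}{n^2}\quad\text{for all }X\subseteq U.
\]
\end{theorem}

The proof repeatedly removes a set of maximum discrepancy and shows that the maxima decay. This scheme goes back to Erd\H{o}s and Pach~\cite{EP} and was developed for quasi-Ramsey numbers by Kang, Pach, Patel and Regts~\cite{KPPR} and by Kang, Long, Patel and Regts~\cite{KLPR}. Their arguments need control of negative as well as positive discrepancy. Here the negative discrepancy can be quadratic in $n$, so we obtain the decay from an averaging argument.

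\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $V_0:=V(G)$. For $i\ge1$, let $X_i$ be a possibly empty subset of $V_{i-1}$ that maximises $D$, and put $V_i:=V_{i-1}\setminus X_i$ and $d_i:=D(X_i)$. Removing a vertex from $X_i$ does not increase $D$, so $X_i$ is full and $|X_i|\le k$. Consequently
\[
k^2/2\ge d_1\ge d_2\ge\dots\ge0.
\]

Given $0\le s<t$ and $0<\theta<1$, form a random set $Y\subseteq V_s$ as follows. Each of the sets $X_{s+1},\dots,X_t$ is included in its entirety with probability $\theta$, and each vertex of $V_t$ is included with probability $\theta$, all independently. A pair inside one of these sets $X_i$ lies in $Y$ with probability $\theta$. Any other pair in $V_s$ does so with probability $\theta^2$. Since $D(Y)\le d_{s+1}$ always holds, taking expectations gives
\begin{equation}\label{eq:average}
\theta^2D(V_s)+\theta(1-\theta)\sum_{i=s+1}^td_i\le d_{s+1}.
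\end{equation}

\begin{claim}\label{claim:cost}
For every $t\ge0$ we have $D(V_t)\ge-2k^2$.
\end{claim}
\begin{claimproof}
Adding a vertex $v\in V_i$ to $X_i$ does not increase $D$, so $D(X_i,\{v\})\le0$. Summing over $v$ gives $D(X_i,V_i)\le0$, and therefore
\[
D(V_i)=D(V_{i-1})-d_i-D(X_i,V_i)\ge D(V_{i-1})-d_i.
\]
As $D(V_0)\ge0$, we get $D(V_t)\ge-(d_1+\dots+d_t)$. By~\eqref{eq:average} with $s=0$ and $\theta=\frac12$, this sum is at most $4d_1\le2k^2$.
\end{claimproof}

\begin{claim}\label{claim:decay}
If $s$ is a power of two, then $d_s\le512k^2/s^2$.
\end{claim}
\begin{claimproof}
For $s\le32$ this follows from $d_s\le k^2/2$. Suppose that it holds for some $s\ge32$, and apply~\eqref{eq:average} with $t=2s$ and $\theta=16/s\le\frac12$. Using Claim~\ref{claim:cost} and the monotonicity of $(d_i)$, we find
\[
8d_{2s}\le\theta(1-\theta)\sum_{i=s+1}^{2s}d_i\le d_s+2\theta^2k^2\le\frac{1024k^2}{s^2}.
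\]
This is the required bound for $2s$.
\end{claimproof}

Let $t$ be the largest power of two not exceeding $n/(2k)$. Then $|V_t|\ge n-tk\ge n/2\ge k$. Since $t>n/(4k)$, Claim~\ref{claim:decay} shows that every $X\subseteq V_t$ satisfies $D(X)\le d_t\le2^{13}k^4/n^2$. A uniformly random $k$-subset $U$ of $V_t$ contains any given pair of $V_t$ with the same probability, which is at most $4k^2/n^2$. By Claim~\ref{claim:cost}, the expectation of $D(U)$ is at least $-8k^4/n^2$, so a suitable $U$ exists.
\end{proof}

\section{Restrictions on the density via eigenvalues}\label{sec:spectral}

We write $I$ and $J$ for the identity and all-ones matrices, $\one$ for the all-ones vector, and $B\succeq0$ to mean that $B$ is positive semidefinite. Say that a graph with adjacency matrix $A$ is \emph{$\lambda$-bounded} if
\[
\lambda I+p(J-I)-A\succeq0.
\]
Semidefinite programming was applied to positive discrepancy by R\"aty, Sudakov and Tomon~\cite{RST}. We need the following one-sided version of Grothendieck's inequality.

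\begin{lemma}[Charikar and Wirth~\cite{CW}]\label{lem:CW}
There is an absolute constant $C_0$ such that every real symmetric $k\times k$ matrix $M$ with zero diagonal, $k\ge2$, satisfies
\[
\max\{\tr(MZ):Z\succeq0,\ Z_{uu}=1\text{ for all }u\}\le C_0\ln k\max_{x\in\{-1,1\}^k}x^TMx.
\]
\end{lemma}

\begin{lemma}\label{lem:bounded}
Let $k=k(n)$ be an integer with $\sqrt n\le k\le n/\ln n$. Suppose that an $n$-vertex graph $G$ has at least $p\binom n2$ edges and no full set of more than $k$ vertices. Then $G$ has a $\lambda$-bounded induced subgraph with $m=(1-o(1))k$ vertices and $(p+o(1))\binom m2$ edges, where $0\le\lambda=O(k^3n^{-2}\ln^2n)$.
\end{lemma}

\begin{proof}
Take $U$ from Theorem~\ref{thm:reduction}. Let $A$ be the adjacency matrix of $G[U]$ and put $M:=A-p(J-I)$. If $x\in\{-1,1\}^U$ is positive exactly on $S$, then
\[
x^TMx=4D(S)+4D(U\setminus S)-2D(U)=O(k^4/n^2).
\]
Here and below the $O(\cdot)$ denotes an upper bound. The semidefinite program in Lemma~\ref{lem:CW} is strictly feasible, so its dual has the same value and attains it. Thus there is a diagonal matrix $\Lambda$ with $\Lambda-M\succeq0$ and $\tr\Lambda=O(k^4n^{-2}\ln k)$. The entries of $\Lambda$ are non-negative, because $M$ has zero diagonal.

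Put $\lambda:=(\tr\Lambda)(\ln k)/k$ and delete the vertices $u$ with $\Lambda_{uu}>\lambda$. There are at most $k/\ln k$ of them, and the remaining graph is $\lambda$-bounded. Its density is $p+o(1)$, since $|D(U)|\le2^{13}k^4/n^2=o(k^2)$ and only $o(k)$ vertices were deleted.
\end{proof}

We next ask which densities a $\lambda$-bounded graph can have when $\lambda$ is small. For one part of the answer we use a recent structure theorem.

\begin{theorem}[Jin, Milojevi\'c, Tomon and Zhang~\cite{JMTZ}]\label{thm:JMTZ}
Let $0<\gamma<\frac14$ and $\delta>0$, and let $m$ be sufficiently large. If the least adjacency eigenvalue of an $m$-vertex graph is at least $-m^\gamma$, then the graph can be made into a disjoint union of cliques by adding and deleting at most $\delta m^2$ edges.
\end{theorem}

Part~(a) of the next lemma is the argument behind the Krein conditions for strongly regular graphs. For regular graphs, the corresponding bound on the second eigenvalue is due to Balla~\cite{Bal} and Ihringer~\cite{Ihr}, and the analogue of part~(b) appears in~\cite{JMTZ}.

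\begin{lemma}\label{lem:density}
Consider a sequence of $\lambda$-bounded graphs $H$ with $m\to\infty$ vertices and $(p+o(1))\binom m2$ edges, where $\lambda=\lambda(m)\ge0$.
\begin{enumerate}
\item[(a)] If $\lambda=o(m^{1/3})$, then $p\ge\frac12$.
\item[(b)] If $\lambda\le m^\gamma$ for some fixed $0<\gamma<\frac14$, then $p$ is a Tur\'an density.
\item[(c)] If $\lambda=o(m^{1/2})$ and the graphs are $K_{r+1}$-free for some fixed $r$, then $p$ is a Tur\'an density.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $H$ and put $B:=\lambda I+p(J-I)-A\succeq0$. By Schur's product theorem, the matrix $(B_{uv}^3)$ is positive semidefinite, so its entries have non-negative sum:
\[
0\le m\lambda^3+m(m-1)\bigl((1-p)p^3-p(1-p)^3+o(1)\bigr)
=m\lambda^3+m^2\bigl(p(1-p)(2p-1)+o(1)\bigr).
\]
This proves~(a). For the other parts, call a triple of vertices \emph{bad} if it spans exactly one edge. A graph has no bad triple if and only if it is complete multipartite.

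\begin{claim}\label{claim:triples}
If $\lambda=o(m)$ and $H$ has $o(m^3)$ bad triples, then $p$ is a Tur\'an density.
\end{claim}
\begin{claimproof}
We have $\one^TB\one=o(m^2)$, and $x^TBx=O(m^2)$ for all $x\in\{-1,1\}^m$. The Cauchy--Schwarz inequality for $B$ gives $x^TB\one=o(m^2)$. Choosing the signs of $x$ to agree with those of $B\one$, we obtain
\[
\sum_v|\lambda+p(m-1)-\deg(v)|=o(m^2).
\]
So all but $o(m)$ vertices have degree $(p+o(1))m$.

Fix a large integer $t$ and choose $t$ vertices of $H$ at random. With probability $1-o(1)$ they contain no bad triple. By Hoeffding's inequality, with probability at least $\frac12$ each of them has between $pt-t^{2/3}$ and $pt+t^{2/3}$ neighbours in the sample, provided that $m$ is large. Hence there is a complete multipartite graph on $t$ vertices in which every part has size within $t^{2/3}$ of $(1-p)t$. The number of parts is an integer, and it tends to $1/(1-p)$ as $t\to\infty$. Thus $1/(1-p)$ is an integer.
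\end{claimproof}

Let $\overline A$ be the adjacency matrix of the complement of $H$, and put
\[
C:=B+(1-p)J=(\lambda+1-p)I+\overline A\succeq0.
\]
In particular, the least eigenvalue of $\overline A$ is at least $-\lambda-1$. In case~(b), Theorem~\ref{thm:JMTZ} applies with a slightly larger $\gamma$. It shows that $H$ differs in $o(m^2)$ pairs from a complete multipartite graph, and Claim~\ref{claim:triples} finishes this case. Case~(c) follows from Claim~\ref{claim:triples} together with the next claim.

\begin{claim}\label{claim:cliquefree}
In case~(c), $H$ has $o(m^3)$ bad triples.
\end{claim}
\begin{claimproof}
Fix $0<\varepsilon<1$. Every $K_{r+1}$-free graph on $N$ vertices has a set $X$ of at least $\varepsilon^{r-1}N$ vertices that induces maximum degree at most $\varepsilon|X|$. Indeed, whenever a vertex is adjacent to more than an $\varepsilon$ proportion of the current set, we pass to its neighbourhood, and this can happen at most $r-1$ times. Remove such sets from $H$ one by one until fewer than $\varepsilon m$ vertices remain. We obtain disjoint sets $X_1,\dots,X_\ell$, each of size at least $\varepsilon^rm$. From now on we restrict $C$ to their union.

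Let $\Pi$ be the orthogonal projection onto the vectors that are constant on each $X_i$. Let $P_i$ be the orthogonal projection onto the vectors that are supported on $X_i$ and have sum zero. Then $I-\Pi=\sum_iP_i$. Write $\|\cdot\|$ for the Frobenius norm and $Q$ for the positive semidefinite square root of $C$. By the Cauchy--Schwarz inequality,
\[
\|P_iC\|^2=\tr(QP_iQC)\le\|QP_iQ\|\,\|C\|=\|P_iCP_i\|\,\|C\|.
\]
On $X_i\times X_i$ we have $C=J+(\lambda-p)I-A$, and $P_i$ annihilates $J$. As $\lambda=o(\sqrt m)$, it follows that
\[
\|P_iCP_i\|\le(\lambda+1)\sqrt{|X_i|}+\sqrt\varepsilon\,|X_i|=(\sqrt\varepsilon+o(1))|X_i|,
\]
and also that $\|C\|\le(1+o(1))m$. Summing over $i$ yields $\|C-\Pi C\|^2\le(\sqrt\varepsilon+o(1))m^2$.

Now put $C':=\Pi C\Pi\succeq0$. Since $C-C'=(C-\Pi C)+\Pi(C-C\Pi)$, we have $\|C-C'\|^2\le(4\sqrt\varepsilon+o(1))m^2$. So at most $(400\sqrt\varepsilon+o(1))m^2$ pairs $uv$ satisfy $|C_{uv}-C'_{uv}|>\frac1{10}$. Call these pairs exceptional. Each diagonal entry of $C'$ is the average of $C$ over a block $X_i\times X_i$, and so is at most $1+o(1)$.

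Suppose that $\{u,v,w\}\subseteq\bigcup_iX_i$ is a bad triple with edge $uw$ and with no exceptional pair. Then $C_{uv}=C_{vw}=1$ and $C_{uw}=0$, so the vector $x=e_u-e_v+e_w$ satisfies
\[
x^TC'x\le3+o(1)-4\cdot\tfrac9{10}+2\cdot\tfrac1{10}<0
\]
for large $m$. This is impossible. Hence $H$ has at most $(400\sqrt\varepsilon+\varepsilon+o(1))m^3$ bad triples, and $\varepsilon$ was arbitrary.
\end{claimproof}
\end{proof}

\section{Upper bounds via planting}\label{sec:upper}

In each construction we take a graph of density slightly below $p$ and recover the missing edges inside a small planted set. The first is a variant, with small chromatic number, of the constructions in~\cite{ELS,FMV}.

Throughout, $n$ is large. We use two standard tail bounds for a binomial variable with $N$ trials and mean $\mu$. It is at most $\mu/2$ with probability at most $e^{-\mu/8}$, and it is at least $\mu+t$ with probability at most $e^{-2t^2/N}$. We also use that the balanced complete $s$-partite graph has at least $(1-1/s)\binom n2$ edges.

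\begin{proposition}\label{prop:turan}
If $p=1-1/s$ with $s\ge2$, then some $(s+1)$-colourable $n$-vertex graph has at least $p\binom n2$ edges and only full sets of size $O(n^{2/3}\ln^{1/3}n)$.
\end{proposition}

\begin{proof}
Put $k:=\lceil3n^{2/3}\ln^{1/3}n\rceil$ and $\varepsilon:=k^2/n^2$, so that $\varepsilon k\ge27\ln n$. Start with the balanced complete $s$-partite graph, with parts $V_1,\dots,V_s$. Add a copy of $K_{k,k}$ on a set $K\subseteq V_1$. Then delete each edge between $V_1$ and $V_2$ independently with probability $\varepsilon$. The result is $(s+1)$-colourable.

By Markov's inequality, with probability at least $\frac34$ at most $k^2$ edges are deleted. With probability at least $1-n^{2k}e^{-\varepsilon k^2/8}=1-o(1)$, at least $\varepsilon k^2/2$ edges are deleted between every $k$-subset of $V_1$ and every $k$-subset of $V_2$. Fix an outcome with both properties. It has at least $p\binom n2$ edges.

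Suppose that $X$ is full and $m:=|X|\ge4sk$, and put $X_i:=X\cap V_i$. Every vertex of $X$ is non-adjacent to at most $(m-1)/s$ other vertices of $X$. This gives $|X_i|\le m/s+1$ when $X_i\not\subseteq K$, and the same bound is clear when $X_i\subseteq K$. Consequently $|X_i|\ge m/s-s+1\ge k$ for all $i$. Some vertex of $X_2$ has therefore lost at least $\varepsilon k/2$ edges to $X_1$. It is non-adjacent to at least $m/s-s+\varepsilon k/2>m/s$ other vertices of $X$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:random}
If $r\ge2$ and $0<p<1-1/r$, then some $r$-colourable $n$-vertex graph has at least $p\binom n2$ edges and only full sets of size $O(n^{4/5}\ln^{1/5}n)$.
\end{proposition}

\begin{proof}
Put $\alpha:=p/(1-1/r)<1$. Let $k$ be the least integer for which $\varepsilon:=(1-\alpha)k^2/n^2$ satisfies $\varepsilon^2k\ge16\ln n$. Then $k=\Theta(n^{4/5}\ln^{1/5}n)$. Split the vertices evenly into $V_1,\dots,V_r$, and let $K$ consist of $k$ vertices of $V_1$ and $k$ vertices of $V_2$. Join $K\cap V_1$ completely to $K\cap V_2$. Make each other pair of vertices from different parts an edge independently with probability $\alpha-\varepsilon$.

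The number of edges has variance at most $n^2$, and its mean is at least
\[
p\binom n2-\frac{\varepsilon n^2}2+(1-\alpha)k^2=p\binom n2+\frac{(1-\alpha)k^2}2.
\]
So it is at least $p\binom n2$ with probability $1-o(1)$.

Consider a set $X$ of size $m\ge2rk$. Choose $i$ with $|X\cap V_i|\ge m/r$ and put $Y:=(X\cap V_i)\setminus K$, so that $|Y|\ge k$. The number of edges between $Y$ and $X\setminus V_i$ is binomial, with at most $m|Y|$ trials and mean at most $(p-\varepsilon/2)m|Y|$. If $X$ is full, this number is at least $p(m-1)|Y|$, which exceeds the mean by at least $\varepsilon m|Y|/4$. That has probability at most $\exp(-\varepsilon^2m|Y|/8)\le n^{-2m}$. By a union bound, with probability $1-o(1)$ no such $X$ is full.
\end{proof}

For Theorem~\ref{thm:unitary} we start from a graph whose second eigenvalue is much smaller than that of a random graph. The graphs below are the unitary distance-regular covers of complete graphs, see Cameron~\cite{Cam} and~\cite[Section~12.5]{BCN}. We include the calculation for completeness.

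\begin{lemma}\label{lem:cover}
If $q$ is a prime and $s\ge2$ divides $q+1$, then there is a $q^3$-regular graph on $s(q^3+1)$ vertices whose adjacency matrix $A$ satisfies $qI+J/s-A\succeq0$.
\end{lemma}

\begin{proof}
Write $\bar a:=a^q$ for $a\in\F_{q^2}$. Let $h$ be a non-degenerate Hermitian form on $\F_{q^2}^3$, linear in its first argument. There are $q^3+1$ isotropic one-dimensional subspaces, which we call points, and no two distinct points are orthogonal. Let $\Gamma$ be the subgroup of index $s$ in $\F_{q^2}^*$. It contains $\F_q^*$ and is closed under conjugation. Fix $\xi\ne0$ with $\bar\xi=-\xi$.

The vertices are the classes $\Gamma u$ of non-zero isotropic vectors $u$, and $\Gamma u$ is adjacent to $\Gamma v$ when $h(u,v)\in\xi\Gamma$. This relation is well defined and symmetric. The $s$ vertices belonging to one point form a \emph{fibre}. Fibres are independent sets, and any two of them are joined by a perfect matching. So the graph is $q^3$-regular, and two distinct vertices of one fibre have no common neighbour.

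Let $\Gamma u$ and $\Gamma v$ lie in different fibres. Put $\beta:=h(u,v)$, and let $z$ span the orthogonal complement of $u$ and $v$, so that $h(z,z)\ne0$. Every other point is spanned by a unique vector $w=au+v+cz$ with $a\ne0$ and
\[
t+\bar t+c\bar c\,h(z,z)=0,\qquad\text{where }t:=a\beta.
\]
Since $h(w,u)=\bar\beta$ and $h(w,v)=t$, the fibre of this point contains one common neighbour of $\Gamma u$ and $\Gamma v$ if $t\in\bar\beta\Gamma$, and none otherwise. For a given $t\ne0$ there are $q+1$ choices of $c$, except that there is only one when $t\in\xi\F_q^*$. These $q-1$ special values lie in $\bar\beta\Gamma$ if $\Gamma u$ and $\Gamma v$ are adjacent, and outside it otherwise. Therefore
\[
A^2=q^3I+\frac{(q+1)(q^2-1)}s(J-F)-q(q-1)A,
\]
where $F$ is the indicator matrix of lying in the same fibre.

On the vectors with sum zero on each fibre, this says that $(A-qI)(A+q^2I)=0$. On the vectors that are constant on fibres, $A$ acts as the adjacency matrix of $K_{q^3+1}$. Thus $\one$ has eigenvalue $q^3$ and all other eigenvalues are at most $q$, which proves the lemma.
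\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Put $p:=1/s$, $k:=\lceil n^{7/9}\rceil$, $\eta:=k/(10n)$ and $\varepsilon:=\eta^2$. By the prime number theorem for arithmetic progressions, there is a prime $q\equiv-1\pmod s$ with $n\le s(q^3+1)=O(n)$. The graph of Lemma~\ref{lem:cover} has density at least $p-1/n$. By averaging, it has an induced subgraph $G_0$ with $n-k$ vertices and at least $p\binom{n-k}2-n$ edges. Every $Y\subseteq V(G_0)$ satisfies $2e_{G_0}(Y)\le p|Y|^2+q|Y|$.

Delete each edge of $G_0$ with probability $\varepsilon$. Add a clique $K$ on $k$ new vertices, and join each vertex of $K$ to each vertex of $G_0$ with probability $p-\eta$. All choices are independent. Call the result $G$. As $p\le\frac13$, the mean of $D(V(G))$ is at least
\[
\frac23\binom k2-\eta kn-\frac{\varepsilon n^2}2-n\ge\frac{k^2}5,
\]
and its variance is at most $n^2$. So $G$ has at least $p\binom n2$ edges with probability $1-o(1)$.

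We show that, with probability $1-o(1)$, all sets $Y\subseteq V(G_0)$ of size $y\ge k$ and all sets $Z\subseteq K$ of size $z$ satisfy
\begin{equation}\label{eq:two}
2e(Y)\le py^2+qy-\frac{\varepsilon py^2}4,\qquad
e(Y,Z)\le(p-\eta)yz+y\sqrt{2z\ln n}.
\end{equation}
The first inequality is immediate if $e_{G_0}(Y)<py^2/4$. Otherwise it holds once $\varepsilon py^2/8$ edges inside $Y$ are deleted. This fails with probability at most $\exp(-\varepsilon py^2/32)\le n^{-2y}$, because $\varepsilon k=\Omega(n^{1/3})$. The second inequality fails with probability at most $n^{-4y}$. There are at most $n^y$ choices for $Y$ and $2^k\le n^y$ for $Z$, so a union bound gives~\eqref{eq:two}.

Now suppose that such a set $Y\cup Z$ is full. Summing the degrees of the vertices of $Y$ gives $py(y+z-1)\le2e(Y)+e(Y,Z)$. By~\eqref{eq:two},
\[
\frac{\varepsilon py}4\le q+p+\sqrt{2z\ln n}-\eta z\le q+1+\frac{\ln n}{2\eta}=O(n^{1/3}).
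\]
Since $\varepsilon=\Theta(n^{-4/9})$, we get $y=O(n^{7/9})$. Full sets with $y<k$ have fewer than $2k$ vertices, so the theorem follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:classes}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At a Tur\'an density, \eqref{eq:FMV} and Proposition~\ref{prop:turan} give $f(n,p)=n^{2/3+o(1)}$.

Suppose that $p$ is not a Tur\'an density. Fix $0<\varepsilon<\frac1{100}$ and put $k:=\lfloor n^{8/11-\varepsilon}\rfloor$. If $f(n,p)\le k$ for infinitely many $n$, then Lemma~\ref{lem:bounded} provides a sequence of $\lambda$-bounded graphs of density $p+o(1)$ on $m=(1-o(1))k$ vertices, with
\[
\lambda=O(n^{2/11-3\varepsilon}\ln^2n)\le m^{1/4-\varepsilon}
\]
for large $n$. This contradicts Lemma~\ref{lem:density}(b). Hence $f(n,p)\ge n^{8/11-o(1)}$, and since $\frac8{11}>\frac23$, the equivalence is proved.

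Finally, suppose that $p<\frac12$ and put $k:=\lfloor n^{3/4}/\ln n\rfloor$. If $f(n,p)\le k$ for infinitely many $n$, then Lemma~\ref{lem:bounded} gives $\lambda=O(n^{1/4}/\ln n)=o(m^{1/3})$. This contradicts Lemma~\ref{lem:density}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Every $r$-colourable graph is $K_{r+1}$-free. It therefore suffices to prove the lower bounds for $K_{r+1}$-free graphs and the upper bounds for $r$-colourable graphs.

If $p=1-1/s$, then $s+1\le r$, and the bounds are given by~\eqref{eq:FMV} and Proposition~\ref{prop:turan}. Otherwise the upper bound is Proposition~\ref{prop:random}. For the lower bound, put $k:=\lfloor n^{4/5}/\ln n\rfloor$ and suppose that $f_\G(n,p)\le k$ for infinitely many $n$. The induced subgraphs provided by Lemma~\ref{lem:bounded} are $K_{r+1}$-free and have $\lambda=O(n^{2/5}/\ln n)=o(m^{1/2})$. This contradicts Lemma~\ref{lem:density}(c).
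\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:reduction} converts a lower bound $k^{1+\gamma}$ on the positive discrepancy of $k$-vertex graphs of density $p+o(1)$ into a lower bound $\Omega(n^{2/(3-\gamma)})$ on $f(n,p)$. Our exponents $\frac8{11}$, $\frac34$ and $\frac45$ correspond to $\gamma=\frac14$, $\frac13$ and $\frac12$.

At $p=1/s$ with $s\ge3$, the graphs of Lemma~\ref{lem:cover} show that $\gamma=\frac13$ cannot be increased. Here we have proved
\[
n^{3/4-o(1)}\le f(n,1/s)\le O(n^{7/9}).
\]
Any improvement of the lower bound has to use more than the random sample taken at the end of the proof of Theorem~\ref{thm:reduction}. Is $\frac79$ the correct exponent?

Theorem~\ref{thm:unitary} relies on an algebraic construction that is available only for special values of $p$. We do not know whether $f(n,p)=n^{4/5+o(1)}$ holds for any fixed $p$, for instance for an irrational one. It would also be interesting to close the logarithmic gaps in Theorem~\ref{thm:classes}.

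\end{document}
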